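# Monotone Arc Diagrams with Fewer than $n/2$ Biarcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph on $n\ge 3$ vertices has a monotone topological 2-page book embedding in which at most $(11n-28)/24$ edges cross the spine, each of them once and all in the same direction. Such edges are called *biarcs*. The best previous bound was $(4n-10)/5$, and even for biarcs that need not be monotone it was $(n-3)/2$. For planar 3-trees, and monotone biarcs of either direction, we obtain the bound $(n-4)/3$, which is optimal up to an additive constant. Whether $n/3$ biarcs suffice for all planar graphs remains open.

## 1 Introduction

An *arc diagram* places the vertices of a graph on a horizontal line, the *spine*, and draws each edge as a sequence of halfcircles with centers on that line. All diagrams in this paper are *plane*, that is, free of edge crossings. An edge that consists of one halfcircle is a *proper arc*. It is a *mountain* if it lies above the spine and a *pocket* if it lies below. Proper arcs alone suffice exactly for the *subhamiltonian* graphs, the subgraphs of Hamiltonian planar graphs [2].

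Every planar graph can be drawn if we also permit *biarcs*, which consist of two halfcircles on opposite sides of the spine [12]. A biarc is *monotone* if it crosses the spine between its endpoints. A monotone biarc is *down-up* if its left half lies below the spine, and *up-down* otherwise. Di Giacomo, Didimo, Liotta, and Wismath [5] proved that monotone biarcs are enough. Diagrams in which all biarcs are monotone are also known as *monotone topological 2-page book embeddings*.

How many biarcs does a planar graph on $n$ vertices need? Cardinal, Hoffmann, Kusters, Tóth, and Wettstein [3] showed that $n-4$ down-up biarcs suffice, that $\lfloor (n-3)/2\rfloor$ suffice if monotonicity is not required, and that some graphs need $(n-8)/3$ biarcs of any kind. Chaplick, Förster, Hoffmann, and Kaufmann [4] lowered the bound for down-up biarcs to $\lfloor 4n/5\rfloor-2$. Our main result improves both the monotone and the general bound.

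**Theorem 1.** *Every planar graph on $n\ge 3$ vertices has a plane arc diagram with at most $\lfloor (11n-28)/24\rfloor$ biarcs, all of which are down-up.*

In particular, every planar graph becomes subhamiltonian after subdividing fewer than $11n/24<0.459\,n$ of its edges.

The statement one would like to have is that $n/3$ biarcs always suffice. It is known for *Kleetopes*, the triangulations obtained by inserting a vertex of degree three into every face of another triangulation [4]. We do not prove it in general, but we establish it for two more classes. The first follows from the proof of Theorem 1.

**Theorem 2.** *Every 3-colorable triangulation on $n\ge 4$ vertices has a plane arc diagram with at most $\lfloor (2n-6)/9\rfloor$ biarcs, all of which are down-up.*

The second class consists of the *planar 3-trees*, which arise from a triangle by repeatedly inserting a vertex of degree three into a face. For these graphs, a bound of $\lfloor 3(n-3)/4\rfloor$ down-up biarcs was given in [4]. Using both kinds of monotone biarcs, we match the lower bound up to an additive constant.

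**Theorem 3.** *Every planar 3-tree on $n\ge 4$ vertices has a plane arc diagram with at most $\lfloor (n-4)/3\rfloor$ biarcs, all of which are monotone.*

**Related work.** Diagrams with down-up biarcs are used to construct universal point sets for 1-bend drawings [6, 15]. Giordano, Liotta, Mchedlidze, Symvonis, and Whitesides [11] and Mchedlidze and Symvonis [16] studied monotone diagrams that respect a prescribed orientation of the edges. In our setting the orientation is free, and choosing it is the main task.

Our proofs use several known ideas.

- Making room by turning a mountain into a down-up biarc goes back to [3, 5].
- Vertices of degree three are placed for free into faces met by the spine in [4]. We do this for an arbitrary independent set.
- The Four Color Theorem is applied to non-monotone diagrams in [3].
- The route of the spine in Section 3 is essentially the interface path of a bipolar orientation, as described by Kenyon, Miller, Sheffield, and Wilson [13].
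- The edge reversals in Section 4 are the moves that generate the distributive lattice of bipolar orientations [7, 17].
- The layout in Section 5 is a special case of the 2-page book embeddings of quadrangulations in [8, 9].

**Outline.** In Section 2 we reduce Theorems 1 and 2 to two lemmas, which are proved in Sections 3 and 4. Section 5 contains the proof of Theorem 3.

## 2 Overview of the Construction

It suffices to consider a triangulation $G$ on $n\ge 4$ vertices. Let $I$ be an independent set of $G$, and let $B=G-I$. The neighbors of a vertex $x\in I$ form a cycle that bounds a face of $B$. We say that $x$ *occupies* this face. All other faces of $B$ are triangular faces of $G$, and we call them *empty*. As every face is bounded by a cycle, $B$ is biconnected. Fix an outer face of $B$, and let $N_0$ and $N_1$ be the numbers of empty and occupied inner faces, respectively.

Let $st$ be an edge of the outer face. A *bipolar orientation* of $B$ is an acyclic orientation in which $s$ is the only source and $t$ is the only sink. We picture all edges as pointing to the right, and we use the following standard facts [10, 14, 18].

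- **(B1)** Every biconnected graph has a bipolar orientation, for every choice of the edge $st$.
- **(B2)** Each inner face is bounded by two directed paths, its *lower side* and its *upper side*. Both lead from the *source* of the face to its *sink*.
- **(B3)** The inner faces can be ordered so that the following holds. Start with the directed path that bounds $B$ from below. For each face in turn, its lower side is part of the current path, and we replace it by the upper side. The final path bounds $B$ from above.

A corner of an inner face is *extreme* if its two edges are both outgoing or both incoming. By (B2), every inner face has exactly two extreme corners. Walking counterclockwise around an inner face $f$, we meet for each edge $e$ of $f$ a *first* and a *second* corner. We call $e$

- a *$+$gate* of $f$ if its first corner is extreme,
- a *$-$gate* of $f$ if its second corner is extreme, and
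- *long* in $f$ if both corners are extreme.

So $f$ has two $+$gates, namely the first edge of its lower side and the last edge of its upper side. It also has two $-$gates. It has at most one long edge, and exactly one if it is a triangle.

Let $\sigma\in\{+,-\}$. An edge is a *double $\sigma$-gate* if it lies on two inner faces and is a $\sigma$-gate of both. If the long edge of an empty inner face is not a double $\sigma$-gate, then the other $\sigma$-gate of that face is *$\sigma$-excused*. For a bipolar orientation $O$, let $\mathrm{cost}_\sigma(O)$ be the number of double $\sigma$-gates that are not $\sigma$-excused.

**Lemma 4.** *For every bipolar orientation $O$ of $B$ and every $\sigma\in\{+,-\}$, the graph $G$ has a plane arc diagram with at most $\mathrm{cost}_\sigma(O)$ biarcs, all of which are down-up.*

**Lemma 5.** *There are bipolar orientations $O$ and $O'$ of $B$ such that*
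$$5\,\mathrm{cost}_+(O)+7\,\mathrm{cost}_-(O')\le 7N_0+8N_1 .$$

Together, the two lemmas yield a diagram of $G$ with at most $(7N_0+8N_1)/12$ biarcs, all down-up.

*Proof of Theorem 1 assuming Lemmas 4 and 5.* The case $n=3$ is trivial. For $n\ge 4$, color $G$ properly with four colors [1], and let $I$ run through the four color classes. Every vertex occupies a face for exactly one choice of $I$. Each of the $2n-4$ faces of $G$ misses exactly one color, so it is an empty face for exactly one choice of $I$. For each choice, the outer face of $B$ is not counted. Hence the four values of $7N_0+8N_1$ sum to at most
$$7(2n-4)+8n-4\cdot 7=22n-56 .$$
So some choice of $I$ gives at most $(22n-56)/48=(11n-28)/24$ biarcs. ∎

*Proof of Theorem 2 assuming Lemmas 4 and 5.* Let $I$ be a smallest class of a proper 3-coloring. Every face of $G$ has a vertex in $I$. Thus $N_0=0$ and $N_1\le n/3-1$, which gives at most $(2n-6)/9$ biarcs. ∎

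## 3 Default face insertion

In this section we prove Lemma 4. Reflecting the embedding of $G$ exchanges $+$gates and $-$gates, so we may assume that $\sigma=+$.

The *points* of a diagram are its vertices and its spine crossings. Only their order matters, because two halfcircles on the same side of the spine cross if and only if their endpoints interleave. A halfcircle *covers* the points that lie strictly between its endpoints.

We insert the inner faces of $B$ in the order given by (B3), each together with the vertex that occupies it, if there is one. Let $P_0$ be the initial path and $P$ the current path. We maintain the following invariants.

- **(I1)** The diagram is plane, and all biarcs are down-up.
- **(I2)** The vertices of $P$ appear from left to right in their order along $P$. No upper halfcircle covers a vertex of $P$, and no lower halfcircle covers a vertex of $P_0$.
- **(I3)** If an edge $uv$ of $P$ is a $+$gate of a face inserted already, then it is a mountain, and no other upper halfcircle has left endpoint $u$.
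- **(I4)** Every other edge of $P$ is a pocket between two consecutive points.

Initially we place the vertices of $P_0$ in order and draw its edges as pockets.

**Inserting a face.** Let the next face $f$ have lower side $u=y_0,\dots,y_r=w$ and upper side $u=p_0,\dots,p_q=w$.

If $uy_1$ is a mountain, we *push it down*: we add a spine crossing $c$ immediately to the right of $u$ and redraw $uy_1$ as a down-up biarc through $c$. By (I3) the diagram stays plane, and now no upper halfcircle has left endpoint $u$. If $uy_1$ is a pocket, then the latter holds already, by (I2) and (I4). So in both cases no upper halfcircle passes over the piece of the spine immediately to the right of $u$.

On this piece we place $p_1,\dots,p_{q-1}$, followed by the vertex $x$ that occupies $f$, if it exists. We draw

- $p_{i-1}p_i$ for $1\le i<q$, and $p_ix$ for $0\le i<q$, as pockets, and
- $p_{q-1}w$, and $xy_i$ for $1\le i\le r$, as mountains.

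No two of the new edges interleave. The new pockets join points of a consecutive block in which the leftmost point $u$ is the only old one, so they cross no old halfcircle. No old upper halfcircle covers an endpoint of a new mountain, so the new mountains cross no old halfcircle either. This proves (I1).

The new mountains cover no vertex of the new path $P$, and the new pockets cover new vertices only. This proves (I2). The only $+$gate of $f$ on the new path is $p_{q-1}w$, and it satisfies (I3). The other new edges of $P$ satisfy (I4), and the remaining edges of $P$ are not affected.

**The outer face.** If a vertex occupies the outer face of $B$, we finally place it to the left of $s$. We join it to the vertices of $P$ by mountains and to its other neighbors, which lie on $P_0$, by pockets. By (I2) this creates no crossing.

We now have a diagram of $G$. An edge was pushed down if and only if it is both the last edge of an upper side and the first edge of a lower side. Thus the biarcs are exactly the double $+$gates.

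**Removing excused biarcs.** Suppose that the spine crossing of a biarc and one of its endpoints are consecutive points. Then we can merge these two points, which turns the biarc into a proper arc. This creates no interleaving pair, and it keeps all other consecutive pairs consecutive. So it remains to show that every $+$excused biarc $e$ has this property.

Let $f$ be an empty face that excuses $e$, and let $\ell=uw$ be its long edge. Recall that during the insertion of a face, new points are added only immediately to the right of its source.

*Case 1: $\ell$ is the upper side of $f$.* Then $e=uy_1$, and the insertion of $f$ adds no point other than the crossing $c$ of $e$. If a later face had source $u$, then the lower side of the first such face would start with $\ell$, so $\ell$ would be a double $+$gate. As this is not the case, $u$ and $c$ stay consecutive.

*Case 2: $\ell$ is the lower side of $f$.* Then $e=p_1w$. As $\ell$ is not a double $+$gate, (I4) shows that $u$ and $w$ are consecutive before $f$ is inserted. Afterwards, $p_1$ and $w$ are consecutive until $e$ is pushed down. From then on, the crossing of $e$ and $w$ are consecutive, because no point is ever added immediately to the right of a crossing.

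This completes the proof of Lemma 4. ∎

## 4 When default insertion is expensive

In this section we prove Lemma 5. We first choose an orientation $O$ whose double $-$gates have a simple structure. Then we obtain $O'$ from $O$ by reversing some edges.

**Reversing edges.** Call an edge *reversible* if it is a double $+$gate or a double $-$gate, and it is long in neither of its two faces.

**Lemma 6.** *Reversing a reversible edge $e$ yields a bipolar orientation. In each of the two faces at $e$, the extreme corner at $e$ moves to the other end of $e$. No other corner changes.*

*Proof.* Let $e$ be directed from $u$ to $v$. The counterclockwise walks around the two faces traverse $e$ in opposite directions. Hence, at each endpoint of $e$, exactly one of the two corners at $e$ is extreme. So both $u$ and $v$ have an incoming and an outgoing edge other than $e$, and the reversal creates no source or sink.

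Suppose that it creates a directed cycle. Then there is a directed path $Z\ne e$ from $u$ to $v$. Let $f$ be the face at $e$ that lies inside the cycle $Z+e$. One corner of $f$ at $e$ is not extreme. If this corner is at $v$, then an edge of $f$ leaves $v$ into the interior of $Z+e$. Extend this edge to a directed path that ends in $t$. As $t$ lies on the outer face, the path returns to $Z$, which gives a directed cycle in the original orientation. This is a contradiction. If the corner is at $u$, we argue symmetrically with a path that starts in $s$.

Finally, the reversal changes the status of exactly the four corners at $e$. ∎

**Lemma 7.** *There is a bipolar orientation $O$ of $B$ in which every double $-$gate is long in at least one of its faces.*

*Proof.* Start with any bipolar orientation, and reverse reversible double $-$gates as long as there are any. By Lemma 6, each step moves an extreme corner one position clockwise in both incident faces. So if one edge of an inner face is reversed infinitely often, then all edges of this face are. As the dual graph is connected, some edge of the outer face would then be reversed, which never happens. Hence the process terminates. ∎

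Fix such an orientation $O$. Unless stated otherwise, gates and long edges refer to $O$. We call the double $-$gates of $O$ *critical*.

**Strips.** Join two inner faces if they share a double $+$gate. One $+$gate of a face lies on its lower side and the other on its upper side. So each face is joined to at most one earlier and at most one later face in the order of (B3). The components are therefore paths, which we call *strips*.

We write a strip as
$$e_0,\ f_1,\ e_1,\ f_2,\ \dots,\ f_k,\ e_k ,$$
where $e_{i-1}$ and $e_i$ are the $+$gates of $f_i$. The *inner edges* $e_1,\dots,e_{k-1}$ are double $+$gates, and the *end edges* $e_0$ and $e_k$ are not. We call $e_{i-1}$ and $e_i$ *neighbors*.

By Lemma 7, every critical edge is a $+$gate of some face, so it belongs to exactly one strip. A critical edge $e_i$ is long in each face of that strip on which it lies, because it is both a $+$gate and a $-$gate there. A face has at most one long edge. Hence *two neighbors are never both critical*.

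**Lemma 8.** *Let $R$ be a set of reversible inner edges of strips. Reversing all edges of $R$ yields a bipolar orientation. Each of its double $-$gates is either an edge of $R$ or a critical edge that has no neighbor in $R$.*

*Proof.* In both of its faces, an edge of $R$ has an extreme first corner and a non-extreme second corner. Thus no two edges of $R$ share a corner, and we can apply Lemma 6 to them one after the other. Only second corners of edges of $R$ become extreme. So an edge outside $R$ that is a double $-$gate afterwards was critical.

Now let $e$ be critical with a neighbor $e'\in R$, and let $f$ be the face of the strip between them. As $e$ is long in $f$, its second corner in $f$ is the first corner of the other $+$gate $e'$. This corner ceases to be extreme, so $e$ ceases to be a $-$gate of $f$. ∎

**The second orientation.** We select the set $R$ in two steps.

*First step.* A *helper* is an empty face $f_{i+2}$ of a strip in which $e_i$ and $e_{i+3}$ are critical. Its $+$gates $e_{i+1}$ and $e_{i+2}$ are not critical. One of them is the long edge $\ell$ of the helper. Denote the other one by $d$, and denote the third edge of the helper by $r$. The counterclockwise order is $\ell,d,r$, so $r$ is a $-$gate of the helper but not a $+$gate. The edge $d$ is reversible, because the long edge of the other face at $d$ is $e_i$ or $e_{i+3}$. There are two types of helpers.

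- *Type 1: $r$ is not critical.* We put $d$ into $R$ and declare the critical neighbor of $d$ *settled*.
- *Type 2: $r$ is critical.* We declare $r$ *settled*. As $r$ is not a $+$gate of the helper, it is an end edge of the strip that contains its other face.

Critical edges that are not settled are *open*.

*Second step.* In each strip we partition the open edges into *groups*. Let $e_i$ be the first open edge that is not yet in a group. If $e_{i+2}$ exists and is open, we form the group $\{e_i,e_{i+2}\}$ and put $e_{i+1}$ into $R$. This edge is reversible, because the long edges of its two faces are $e_i$ and $e_{i+2}$. Otherwise, we form the group $\{e_i\}$.

Let $O'$ be the orientation obtained from $O$ by reversing $R$.

**Lemma 9.** *The value $\mathrm{cost}_-(O')$ is at most the total number of groups.*

*Proof.* Consider a helper with edges $\ell,d,r$. Neither $\ell$ nor $r$ is in $R$, because $\ell$ is long in the helper and $r$ is not one of its $+$gates.

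If the helper has Type 1, then $d$ is reversed. By Lemma 6, in $O'$ the long edge of the helper is $r$ and its other $-$gate is $d$. By Lemma 8, the edge $r$ is not a double $-$gate of $O'$. So $d$ is $-$excused in $O'$. Again by Lemma 8, the critical neighbor of $d$ is not a double $-$gate of $O'$.

If the helper has Type 2, then $d\notin R$. Indeed, the other face at $d$ has a critical $+$gate and thus is not a helper, and the second step does not select $d$ because its neighbor $\ell$ is not critical. So in $O'$ the helper still has long edge $\ell$ and other $-$gate $r$. By Lemma 8, the edge $\ell$ is not a double $-$gate of $O'$. So $r$ is $-$excused in $O'$.

Hence neither the settled edges nor the edges selected in the first step contribute to $\mathrm{cost}_-(O')$. By Lemma 8, the only edges that can contribute are $e_i$ for each group $\{e_i\}$, and $e_{i+1}$ for each group $\{e_i,e_{i+2}\}$. ∎

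**Counting.** For a strip with $k$ faces, let

- $g$ be the number of its inner edges that are not $+$excused in $O$,
- $h$ be the number of its groups,
- $\omega$ be the number of its occupied faces,
- $\lambda$ be the number of its helpers of Type 2, and
- $\rho$ be the number of its end edges that are settled by a helper of Type 2.

**Lemma 10.** *Every strip satisfies $5g+7h+\rho\le 7k+\omega+\lambda$.*

*Proof.* We have $g\le k-1$ and $\rho\le 2$, which proves the claim if $h=0$. If $k=1$, then $g=0$ and at most one edge of the strip is critical. So $h+\rho\le 1$, and the claim follows as well. Assume now that $h\ge1$ and $k\ge 2$.

Let $e_i$ and $e_j$, with $i<j$, be the first edges of two successive groups. If the earlier group has two edges, then $j\ge i+4$. If it has one edge, then $j\ge i+3$. If $j=i+3$, then $f_{i+2}$ is either occupied or a helper. It is not a helper of Type 1, because $e_i$ and $e_{i+3}$ are both open.

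Let $m$ be the number of faces among $f_2,\dots,f_{k-1}$ that are occupied or helpers of Type 2. We have just seen that $7\le 2(j-i)$, unless $j-i=3$ and $f_{i+2}$ is counted by $m$. Let $\delta\in\{0,1,2\}$ be the number of end edges that are not open. The indices of the first and the last open edge differ by at most $k-\delta$. Summing over all pairs of successive groups, we obtain
$$7(h-1)\le 2(k-\delta)+m .$$
Since $\rho\le\delta$, it follows that
$$5g+7h+\rho\ \le\ 5g+2k+7+m-\delta. \tag{1}$$

*Case 1: At each open end edge, the face of the strip is occupied.* These are $2-\delta$ distinct faces, and they are not counted by $m$. So $m+2-\delta\le\omega+\lambda$. Together with $g\le k-1$, inequality (1) gives the claim.

*Case 2: At some open end edge, the face of the strip is empty.* Say that $e_0$ is open and $f_1$ is empty. Then $e_0$ is the long edge of $f_1$, and it is not a double $+$gate. So $e_1$ is $+$excused, and $g\le k-2$. Now the right-hand side of (1) is at most $7k-3+m\le 7k+\omega+\lambda$. ∎

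*Proof of Lemma 5.* We sum the inequality of Lemma 10 over all strips. The values $g$ sum to $\mathrm{cost}_+(O)$. By Lemma 9, the values $h$ sum to at least $\mathrm{cost}_-(O')$.

Every helper of Type 2 settles exactly one end edge. Distinct helpers settle distinct end edges, because one of the two faces at such an edge has it as a $+$gate and the helper is the other one. So the values $\lambda$ and $\rho$ have the same sum. What remains is
$$5\,\mathrm{cost}_+(O)+7\,\mathrm{cost}_-(O')\le 7(N_0+N_1)+N_1 .\qquad ∎$$

## 5 Planar 3-Trees

To prove Theorem 3, we construct six diagrams of a planar 3-tree $G$ that have at most $2(n-4)$ biarcs in total.

The construction of $G$ can be started from any facial triangle (see [4]). So let $v_1,\dots,v_n$ be a construction sequence in which $v_1v_2v_3$ is the outer triangle and every later vertex is inserted into an inner face. We color $G$ with four colors, giving each new vertex the color that is missing on its triangle.

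There are three ways to split the colors into two pairs. Fix one of them, and call an edge a *diagonal* if the colors of its endpoints form one of the pairs. Every triangle has exactly one diagonal, and every edge is a diagonal for exactly one of the three splits.

Outside the outer triangle we add an auxiliary vertex $z$ and join it to both endpoints of the outer diagonal. At every stage of the construction, the two triangles at a diagonal form a quadrilateral, its *cell*. The cells are the inner faces of the graph $Q$ formed by all edges other than the diagonals. If a vertex $x$ is inserted into a triangle $pqr$ with diagonal $pq$, then $rx$ is a new diagonal, and the edges $xp$ and $xq$ split the cell of $pq$ into two cells.

We maintain a plane diagram of $Q$ without biarcs that satisfies the following invariant.

- **(Q)** Every cell contains a *slot*, an interval of the spine between two consecutive vertices. The arc directly above the slot is a mountain $ab$, and the arc directly below it is a pocket $cd$, with left endpoints $a$ and $c$. The cell is bounded by these two arcs and by its *walls* $ac$ and $bd$. The left end of the slot is $a$ or $c$, and its right end is $b$ or $d$.

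Note that the diagonal of the cell is $ad$ or $cb$.

**Initialization.** Let $a$ and $d$ be the endpoints of the outer diagonal, let $c$ be the third vertex of the outer triangle, and let $b=z$. We place $a,c,d,b$ in this order, draw $cd$ as a pocket, and draw $ab$, $ac$, and $db$ as mountains. The slot lies between $c$ and $d$. There are two *versions* of this diagram, according to which endpoint of the diagonal is called $a$. The walls of one version are exactly the non-walls of the other.

**Iterative step.** We place the new vertex $x$ into the slot of its cell. If the diagonal of the cell is $ad$, we draw $ax$ as a mountain and $xd$ as a pocket. Otherwise, we draw $cx$ as a pocket and $xb$ as a mountain. These arcs lie inside the cell, because $ab$ and $cd$ are the arcs directly above and below $x$.

Both new cells satisfy (Q). Each of them inherits one wall, together with the end of the slot on that wall, and has $x$ as the other end of its slot. Each also inherits one non-wall. In a cell, opposite edges are both walls or both non-walls. So by induction, the walls of every cell in one version are exactly its non-walls in the other version.

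**Drawing the diagonals.** At the end, we route every diagonal through a point of its slot, using the same two arcs as in the iterative step. This makes it a monotone biarc inside its cell. If an endpoint of the diagonal is an end of the slot, we merge the crossing with this endpoint, as in Section 3, and obtain a proper arc. Finally, we delete $z$.

*Proof of Theorem 3.* Consider a vertex $x$ that is inserted into a triangle $pqr$, and the split for which $rx$ is a diagonal. At that moment the cell of $rx$ is $rpxq$, and $x$ is an end of its slot. Suppose that the wall of this cell at $x$ is $xq$.

If no vertex is ever inserted into the triangle $rxq$, then the cell of $rx$ inherits the wall $xq$ each time it is split. So $x$ remains an end of the slot, and $rx$ is drawn as a proper arc. Thus, in this version, $rx$ is a biarc only if the triangle $rxq$ receives a vertex. In the other version the wall at $x$ is $xp$, and $rx$ is a biarc only if the triangle $rxp$ receives a vertex. By the same argument the outer diagonal is never a biarc, because its triangle with $z$ receives no vertex.

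Now consider all three splits and both versions, and charge each biarc to the triangle just described. Each of the three triangles created by $x$ has two edges at $x$. So it is charged at most twice, and only if it later receives a vertex. Exactly $n-4$ such triangles receive a vertex, one for each of $v_5,\dots,v_n$. Hence the six diagrams have at most $2(n-4)$ biarcs in total, and one of them has at most $\lfloor (n-4)/3\rfloor$. ∎

The bound is optimal up to an additive constant, by the following argument from [3]. Let $T$ be a planar 3-tree on $k\ge4$ vertices. Its Kleetope is a planar 3-tree on $n=3k-4$ vertices. Take a diagram of the Kleetope with $\beta$ biarcs, monotone or not, and close the spine through infinity. The vertices of $T$ and the crossings with edges of $T$ cut the spine into at most $k+\beta$ pieces. Each of the $2k-4$ faces of $T$ contains a vertex, and hence a piece. So $\beta\ge k-4=(n-8)/3$.

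## 6 Conclusions

We have shown that fewer than $11n/24$ down-up biarcs suffice for every planar graph. This is also the smallest upper bound we know for arbitrary biarcs. For planar 3-trees and monotone biarcs, the worst case is $n/3$ up to an additive constant.

We did not determine the optimal constant for general planar graphs. For down-up, monotone, and arbitrary biarcs alike, it lies between $1/3$ and $11/24$. Theorems 2 and 3 show that neither 3-colorable triangulations nor planar 3-trees can raise the lower bound for monotone biarcs. The diagrams of Theorem 3 use biarcs of both directions, and it remains open whether $n/3$ down-up biarcs suffice for planar 3-trees. The question from [4] whether monotonicity ever forces additional biarcs also remains open.
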